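# Chaotic Dynamics in Extremal Black Holes: Horseshoes with Unbounded Lyapunov Exponents

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a massless particle held by a harmonic trap outside a charged, rotating black hole. Dalui, Singha and Bhattacharya found numerically that its Lyapunov exponent stays positive, of order $10^{-2}/M$, at zero Hawking temperature. We prove that, for the same trap and energy, the motion is chaotic around every extremal Kerr–Newman black hole of the same mass, including the Reissner–Nordström and Kerr solutions. We further prove that the exponents have no finite upper bound. A single energy surface contains uniformly hyperbolic horseshoes $\Lambda_N$ on which every orbit has exponent at least $(1-o(1))\ln N/(7.32M)$. Unbounded exponents also occur around every nonextremal Kerr–Newman black hole when the radial trap is stiff enough. No function of the black hole, the trap and the energy can therefore replace the surface gravity in an orbit-by-orbit chaos bound for this model. The proof uses no numerical integration.

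## 1 Introduction

The Maldacena–Shenker–Stanford (MSS) bound $\lambda_L\le 2\pi T/\hbar$ limits the growth of chaos in thermal quantum systems [1]. Its analogue for a classical particle near a black hole is $\lambda_L\le\kappa$, where $\kappa$ is the surface gravity [2]. Dalui, Majhi and Mishra argued for this inequality for a massless particle in a harmonic trap, and their simulations supported it [3]. Extremal black holes give the sharpest test, since $\kappa=0$ would forbid chaos altogether.

Dalui, Singha and Bhattacharya carried out this test numerically [4]. They reported exponents between $0.0095$ and $0.0185$ for extremal Reissner–Nordström (RN) and Kerr black holes of unit mass. Positive exponents were also found numerically near extremal dyonic AdS black holes [5]. A later simulation around rotating Einstein–Gauss–Bonnet black holes gave values between $0.13\kappa$ and $0.22\kappa$, and attributed part of the chaos to the trap [6].

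Most analytic work concerns equilibria and circular orbits. These can violate $\lambda_L\le\kappa$ [7, 8], although Ref. [9] argues that the bound is recovered inside the near-extremal throat. Bounds that remain finite at extremality have been obtained from the entropy [10, 11] and from the photon sphere [12]. However, these orbits belong to integrable systems, so their instability is not chaos. Melnikov's method does detect chaos for weakly perturbed black holes [13], including extremal RN with a ring [14], but it needs a small perturbation and does not apply to a prescribed strong trap. To our knowledge, two questions have remained open. Is the extremal system of Ref. [4] provably chaotic? If so, does some corrected bound limit its exponents?

In this study, we show that it is chaotic and that no such bound exists. The mechanism lies at the radial turning points. A massless particle that turns with small $p_\theta$ slides sideways by an angle proportional to $p_\theta\ln(1/|p_\theta|)$, and the derivative of this shift is unbounded. Singularities of this kind are familiar from conical crossings of dispersion surfaces [15, 16]. Our task is to construct orbits that use this shear at almost every oscillation, for all time, without ever reaching the singular point of zero momentum.

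We do so by reducing the motion exactly to a chain of Frenkel–Kontorova type. We borrow the use of sub- and supersolutions for monotone recurrences [17], the gluing of nondegenerate solutions [18, 19], and the link between a spectral gap and hyperbolicity [20]. Our chain is singular, so we prove the versions we need.

Section 2 describes the model and states the theorem. Section 3 derives the chain, and Section 4 constructs the horseshoes and bounds their exponents from below. Section 5 discusses the consequences. The explicit estimates are collected in Appendix A.

***Notations and Conventions:*** We use signature $(-,+,+,+)$ and geometrized units with black hole mass $M=1$. Exponents are measured in the Killing time $t$. The letter $C$ denotes positive constants that may depend on the black hole, the trap and the energy.

## 2 The Black Holes and the Question of a Chaos Bound

### 2.1 Kerr–Newman black hole

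For spin $a$ and charge $Q$ with $a^2+Q^2\le1$, put

$$
\Delta=r^2-2r+a^2+Q^2,\qquad \rho_0=\frac{r^2+a^2}{\sqrt\Delta},\qquad \rho^2=\rho_0^2-a^2\sin^2\theta . \tag{1}
$$

The horizons are $r_\pm=1\pm\sqrt{1-a^2-Q^2}$, and $\kappa=(r_+-r_-)/[2(r_+^2+a^2)]$. The RN and Kerr solutions have $a=0$ and $Q=0$, respectively. At extremality, $r_+=1$ and $\Delta=(r-1)^2$.

### 2.2 The trapped particle

In Boyer–Lindquist coordinates, $g^{tt}:g^{rr}:g^{\theta\theta}=-\rho^2:\Delta:1$. Solving the null dispersion relation with $p_\phi=0$ and adding the trap of Refs. [3, 4] gives

$$
H=\frac{\sqrt{\Delta p_r^2+p_\theta^2}}{\rho}+\frac12K_r(r-r_c)^2+\frac12K_\theta r_+^2\theta^2 . \tag{2}
$$

As in those works, $\theta$ is a signed angle from the axis. For $a=0$, Eq. (2) is exactly the RN Hamiltonian of Ref. [4]. The Kerr expression printed there has an extra factor $(r^2+a^2\cos^2\theta)^{-1}$ in its $p_r^2$ term. That factor is dimensionally inconsistent, and we use the form given by the dispersion relation.

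The flow $\phi_t$ of $H$ is smooth wherever $(p_r,p_\theta)\ne0$. The largest Lyapunov exponent of an orbit is

$$
\lambda_L=\liminf_{t\to\infty}\frac1t\ln\|D\phi_t\| . \tag{3}
$$

At energy $E$, the radial half-width of the trap is $L=\sqrt{2E/K_r}$. We set

$$
t_1=2.002\int_{r_c-L}^{r_c+L}\frac{r^2+a^2}{\Delta}\,dr , \tag{4}
$$

which is $1.001$ times the period of purely radial motion.

### 2.3 Statement of the result

We consider two cases.

* **Case A.** The black hole is any extremal one, $a^2+Q^2=1$. The other parameters are those of Ref. [4]: $K_r=100$, $K_\theta=25$, $r_c=4.3$, $E=50$. Here $t_1<7.32$.
* **Case B.** The black hole is arbitrary, as are $r_c>r_+$, $E>0$ and $K_\theta>0$. The stiffness $K_r$ is fixed at any sufficiently large value.

**Theorem.** *In either case, for every sufficiently large integer $N$, the surface $H=E$ contains a compact invariant set $\Lambda_N$ with the following properties.*

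1. *It lies outside the horizon, and $(p_r,p_\theta)$ never vanishes on it.*
2. *It is a uniformly hyperbolic horseshoe. It is swept out by a set on which the $(4N+6)$-th iterate of the Poincaré map of $\{p_r=0,\ r>r_c\}$ is conjugate to the full shift on two symbols. In particular, its topological entropy is positive.*
3. *Every orbit in $\Lambda_N$ satisfies, uniformly as $N\to\infty$,*

$$
\lambda_L\ge(1-o(1))\,\frac{\ln N}{t_1}. \tag{5}
$$

The Hamiltonian and the energy do not depend on $N$.

## 3 Dynamics of a massless particle

### 3.1 Equations for one radial crossing

Dividing $H$ and the momenta by $E$ leaves time unchanged. Define

$$
z=\frac{r-r_c}{L},\qquad P=\frac{\Delta\,p_r}{E(r^2+a^2)},\qquad p=\frac{p_\theta}{E},\qquad \omega=\frac{K_\theta r_+^2}{2E}.
$$

For outward motion, $P\ge0$, introduce $\mathcal E>0$ and $\sigma\in[-1,1]$ by

$$
z=\sigma\sqrt{\mathcal E},\qquad P=\mathcal E x,\qquad x=1-\sigma^2 .
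$$

The inner and outer turning points are $\sigma=-1$ and $\sigma=1$. Equation (2) becomes

$$
\frac HE=\mathcal E+W,\qquad W=\omega\theta^2+\frac m\rho-P,\qquad m=\sqrt{\rho_0^2P^2+p^2}. \tag{6}
$$

The radial symplectic form is $\tau\,d\mathcal E\wedge d\sigma$, where $\tau=L\sqrt{\mathcal E}\,(r^2+a^2)/\Delta$.

For small $(\theta,p)$, the constraint $\mathcal E+W=1$ determines $\mathcal E(\theta,p,\sigma)$ near $1$. With $\sigma$ as time, the angular motion has the Hamiltonian $\mathcal H=\int_{\mathcal E(\theta,p,\sigma)}^1\tau\,d\mathcal E$. Explicitly,

$$
\frac{d\theta}{d\sigma}=\mathcal H_p=\mathcal TW_p,\qquad \frac{dp}{d\sigma}=-\mathcal H_\theta=-\mathcal TW_\theta,\qquad \mathcal T=\frac{dt}{d\sigma}=\frac{\tau}{1+W_{\mathcal E}} . \tag{7}
$$

Let $\tau_0$ be the value of $\tau$ at $\mathcal E=1$. Evaluating radial functions at $r=r_c+L\sigma$, put

$$
\Omega=2\omega+\frac{a^2x}{\rho_0^2},\qquad b=\int_{-1}^1\tau_0\Omega\,d\sigma,\qquad g(\sigma)=\frac{bL}{r^2+a^2}. \tag{8}
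$$

The numbers $g_{\rm in}=g(-1)$ and $g_{\rm out}=g(1)$ measure the logarithmic shear at the two turning points. The construction relies on the inequality $g_{\rm in}>g_{\rm out}$.

Finally, let $\vartheta=b\theta$, and define $s\in[0,1]$ by $ds=\tau_0\Omega\,d\sigma/b$. Equation (7) and its linearization, with $(\xi,\eta)=(\delta\vartheta,\delta p)$, read

$$
\vartheta'=\alpha p,\qquad p'=-\beta\vartheta, \tag{9}
$$

$$
\xi'=\gamma\xi+\tilde\alpha\eta,\qquad \eta'=-\tilde\beta\xi-\gamma\eta . \tag{10}
$$

These equations are exact. Their coefficients are the following functions of $(\theta,p,s)$:

$$
(\alpha,\beta,\tilde\alpha,\tilde\beta,\gamma)=\frac1{\tau_0\Omega}\left(\frac{b^2\mathcal H_p}{p},\ \frac{\mathcal H_\theta}{\theta},\ b^2\mathcal H_{pp},\ \mathcal H_{\theta\theta},\ b\mathcal H_{\theta p}\right).
$$

We fix the constants below, and set $p_2=2cp_1/3$ and $\mu=g_{\rm out}/4$.

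| | $p_1$ | $c$ | $\delta$ | $\epsilon$ | $\nu$ |
|---|---|---|---|---|---|
| Case A | $10^{-7}$ | $0.15$ | $10^{-6}$ | $10^{-5}$ | $0.26$ |
| Case B | $e^{-4/(g_{\rm in}+g_{\rm out})}$ | $\dfrac{g_{\rm in}-g_{\rm out}}{2(g_{\rm in}+g_{\rm out})}$ | $p_1^{1/2}$ | $p_1^{1/3}$ | $4g_{\rm in}$ |

The *tube* is the region $|\theta|\le\delta$, $|p|\le2p_1$. A *crossing* is a Lipschitz solution of Eq. (9) on $[0,1]$ that stays in the tube and whose end momenta $v=p(0)$, $y=p(1)$ lie in the *box* $|v|\le p_1$, $|y|\le p_2$. Integrals with no stated range or measure are over $s\in[0,1]$.

**Lemma 1.** *In both cases, $\nu\le0.26$, $p_1\le10^{-7}$ and $\epsilon\le10^{-3}\min(\nu^2,g_{\rm out})$. A crossing takes time at most $t_1/2$. Moreover:*

*(a) In the tube, $|\beta-1|$, $|\tilde\beta-1|$ and $|\gamma|$ are at most $\epsilon$. Also $0<\alpha\le\bar\alpha(s)$ and $|\tilde\alpha|\le\bar\alpha(s)$, where $\int\bar\alpha\sqrt{s(1-s)}\le\nu$.*

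*(b) Along any continuous curve in the tube,*

$$
\int\alpha|p|<b\delta-3p_1,\qquad \int\left|\tilde\alpha-\alpha\left(1-\frac{p^2}{m^2}\right)\right|\le\epsilon .
$$

*(c) Along a crossing, $I_1=\int\tilde\alpha(1-s)^2$ and $I_2=\int\tilde\alpha s^2$ satisfy*

$$
I_1\ge1+c+4\epsilon,\qquad I_1\ge C^{-1}\ln\frac1{|v|}-C,\qquad I_2\ge C^{-1}\ln\frac1{|y|}-C .
$$

*If $|y|=p_2$, then $\int\alpha s^2<1-1.2\nu^2$.*

*(d) Along a crossing with $v\neq0$, we have $\int_0^{p_1}\alpha\,(p/m)^2\,ds\ge g_{\rm out}/3$. The same holds on $[1-p_1,1]$ if $y\ne0$.*

The proof is in Appendix A.

### 3.2 The boundary-value problem

**Lemma 2.** *Each $(v,y)$ in the box determines exactly one crossing. The functions $A(v,y)=\vartheta(0)$ and $B(v,y)=-\vartheta(1)$ are continuous and odd. For $vy\neq0$, there are symmetric matrices $\mathsf S$ and $\mathsf J$ such that*

$$
\begin{pmatrix}A\\B\end{pmatrix}=\mathsf S\begin{pmatrix}v\\y\end{pmatrix},\qquad \frac{\partial(A,B)}{\partial(v,y)}=\mathsf J,\qquad \mathsf J-\mathsf S\ge\mu\,\mathbb 1 . \tag{11}
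$$

*Their entries extend continuously to the box, except that the $11$ entries tend to $-\infty$ as $v\to0$ and the $22$ entries tend to $-\infty$ as $y\to0$. These divergences are at least logarithmic, uniformly in the other variable. Furthermore,*

$$
\mathsf J_{11}\le-c,\qquad -\tfrac54<\mathsf J_{12},\mathsf S_{12}<-\tfrac34,\qquad \mathsf S_{22}(v,p_2)>0 . \tag{12}
$$

*Proof.* **Existence.** Given a continuous curve $(\vartheta,p)$ in the tube, evaluate $\alpha$ and $\beta$ on it and solve

$$
\hat\vartheta'=\alpha p,\qquad \hat p'=-\beta\hat\vartheta,\qquad \hat p(0)=v,\quad \hat p(1)=y .
$$

The Dirichlet Green function of $-\partial_s\beta^{-1}\partial_s$ with source at $s$ is at most $2s(1-s)\le\sqrt{s(1-s)}$. Hence $|\hat p|\le p_1+2\nu p_1<2p_1$. Since $\int\beta\hat\vartheta=v-y$, we have $|\hat\vartheta|\le3p_1$ somewhere. Lemma 1(b) then gives $|\hat\vartheta|<b\delta$ everywhere.

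The function $\alpha p$ is bounded in the tube, so this map of curves is continuous and compact. Schauder's theorem gives a crossing in the interior of the tube.

**Uniqueness.** Consider the quadratic forms

$$
F_J[\eta]=\int\left(\frac{(\eta'+\gamma\eta)^2}{\tilde\beta}-\tilde\alpha\eta^2\right),\qquad F_S[\eta]=\int\left(\frac{\eta'^2}{\beta}-\alpha\eta^2\right).
$$

If $\zeta(0)=\zeta(1)=0$, then $|\zeta|\le\sqrt{s(1-s)}\,\|\zeta'\|_2$. By Lemma 1(a), either form satisfies

$$
F[\zeta]\ge0.86\,\|\zeta'\|_2^2,\qquad |F[\eta_0,\zeta]|\le(\nu+3\epsilon)\|\zeta'\|_2\quad\text{for }\eta_0=s,\ 1-s. \tag{13}
$$

The difference of two crossings with the same $(v,y)$ solves Eq. (10) with averaged coefficients, which still obey Lemma 1(a). For this difference, $F[\eta]=-[\xi\eta]_0^1=0$, so it vanishes.

Uniqueness and compactness give continuity in $(v,y)$. The symmetry $(\vartheta,p)\mapsto(-\vartheta,-p)$ gives oddness. When $vy\ne0$, we have $m>0$ throughout the crossing, and Eq. (13) and the implicit function theorem give smooth dependence.

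**The matrices.** Let $vy\ne0$. Minimize $F_J$ and $F_S$ with prescribed $(\eta(0),\eta(1))$, and call the matrices of the resulting quadratic forms $\mathsf J$ and $\mathsf S$. A solution of Eq. (10) satisfies

$$
F_J[\eta,\psi]=\xi(0)\psi(0)-\xi(1)\psi(1)
$$

for every test function $\psi$. The crossing itself satisfies the same identity with $F_S$. This proves the first two relations in Eq. (11).

Write the minimizer as a linear function plus $\zeta$. Equation (13) gives

$$
\mathsf J=\begin{pmatrix}1&-1\\-1&1\end{pmatrix}-\int\tilde\alpha\begin{pmatrix}(1-s)^2&s(1-s)\\s(1-s)&s^2\end{pmatrix}+\mathsf R, \tag{14}
$$

where $|\mathsf R_{ij}|\le4\epsilon+(\nu+3\epsilon)^2/0.86\le1.2\nu^2$. The same formula holds for $\mathsf S$, with $\alpha$ in place of $\tilde\alpha$.

By dominated convergence and the uniform coercivity in Eq. (13), $\mathsf R$ is continuous on the box. So are the integrals, apart from the $11$ integral at $v=0$ and the $22$ integral at $y=0$. Equation (14) and Lemma 1(a,c) give the last two claims in Eq. (12) and the divergences of $\mathsf J$. The first claim follows from $\mathsf J_{11}\le F_J[1-s]\le1+4\epsilon-I_1$.

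**Comparison.** Let $\eta$ minimize $F_J$ for boundary values with $\eta(0)^2+\eta(1)^2=1$. Equation (13) implies $\|\eta'\|_2\le1.5$ and $\|\eta\|_\infty\le1.5$. Thus $\eta$ varies by at most $1.5\sqrt{p_1}$ on each interval in Lemma 1(d). Parts (a), (b) and (d) yield

$$
F_J[\eta]-F_S[\eta]\ge\int\alpha\frac{p^2}{m^2}\eta^2-12\epsilon\ge\frac{g_{\rm out}}3\left(1-6\sqrt{p_1}\right)-12\epsilon\ge\mu .
$$

Minimizing $F_S$ can only lower it, so $\mathsf J-\mathsf S\ge\mu\mathbb 1$. This also gives the divergences of $\mathsf S$. ∎

By continuity, $A$ is $C^1$ wherever $v\ne0$, and $B$ is $C^1$ wherever $y\neq0$. The parts of Eq. (11) that involve only finite entries remain valid on the axes.

### 3.3 Reduction to a recurrence relation

An inward crossing is the time reverse of an outward one. Let $v_n$ be the value of $p$ at the $n$-th inner turning point, and let $Y_n$ be its value at the next outer one. Since $A$ and $B$ are odd, the angles match when

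$$
A(v_{n+1},Y_n)+A(v_{n+1},Y_{n+1})=0,\qquad B(v_n,Y_n)+B(v_{n+1},Y_n)=0 . \tag{15}
$$

The radii then match by the energy constraint. If no $v_n$ or $Y_n$ vanishes, the crossings join into an orbit of the smooth flow.

From now on, primes label variables rather than derivatives. For $|y|,|y'|\le p_2$, define $w(y,y')$ and $G(y,y')$ by

$$
A(w,y)+A(w,-y')=0,\qquad G(y,y')=B\big(w(y,y'),y\big). \tag{16}
$$

The left side of the first equation is strictly decreasing in $w$. It changes sign on $[-p_1,p_1]$, because $\mathsf S_{11}\le-c$ and $cp_1>\frac54p_2$. Hence $w$ is well defined and continuous. It is odd and antisymmetric. It vanishes exactly when $y=y'$, since $A(0,\cdot)$ is strictly decreasing.

With $Y_n=(-1)^ny_n$ and $v_{n+1}=(-1)^nw(y_n,y_{n+1})$, Eq. (15) becomes

$$
\Phi_n(y):=G(y_n,y_{n-1})+G(y_n,y_{n+1})=0 . \tag{17}
$$

Write $\mathsf J=\mathsf J(w,y)$ and $\mathsf J'=\mathsf J(w,-y')$. Implicit differentiation gives

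$$
\nabla w=\frac{(-\mathsf J_{12},\ \mathsf J'_{12})}{\mathsf J_{11}+\mathsf J'_{11}},\qquad \partial_1G=\mathsf J_{22}-\frac{\mathsf J_{12}^2}{\mathsf J_{11}+\mathsf J'_{11}},\qquad \partial_2G=\frac{\mathsf J_{12}\mathsf J'_{12}}{\mathsf J_{11}+\mathsf J'_{11}} . \tag{18}
$$

The fractions are bounded and tend to zero at $y=y'$. Therefore $w$ is $C^1$ and Lipschitz, and $G$ has the following properties.

* It is odd, continuous and strictly decreasing in $y'$.
* It is $C^1$ for $y\ne0$, and $\partial_1G\to-\infty$ uniformly as $y\to0$.
* The coupling $\partial_2G$ is bounded and symmetric in $(y,y')$. For small $|y-y'|$,

$$
|\partial_2G(y,y')|\le\frac{C}{\ln(1/|y-y'|)} . \tag{19}
$$

Nearly equal neighbours are thus almost decoupled. This is the source of the large exponents.

## 4 Analysis of the Lyapunov Exponent (LE)

### 4.1 A constant solution and a kink

For $y>0$, we have $G(y,y)/y=B(0,y)/y=\mathsf S_{22}(0,y)$. This function tends to $-\infty$ as $y\to0$ and is positive at $p_2$. Its derivative is $(\mathsf J_{22}-\mathsf S_{22})/y>0$. It therefore has a unique zero $y_*\in(0,p_2)$, at which

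$$
G(y_*,y_*)=0,\qquad \partial_1G(y_*,y_*)\ge\mu,\qquad \partial_2G(y_*,y_*)=0 . \tag{20}
$$

The constants $\pm y_*$ solve Eq. (17). We next connect them.

**Lemma 3.** *Equation (17) has a strictly increasing solution $k$ with $k_{-n}=-k_n$ and $0<y_*-k_n\le Ce^{-n}$ for $n\geq0$. Its half-line Jacobian $\mathcal J=(\partial\Phi_n/\partial y_j)_{n,j\ge1}$ is a bounded symmetric operator on $\ell^2$, and $\mathcal J\ge2\mu$.*

*Proof.* **Existence.** Fix $y_0=0$ and consider $n\ge1$. The sequence $y_n=y_*$ has $\Phi_n\ge0$, because $G$ decreases in its second argument. For small $u>0$, the sequence $y_n=u$ has $\Phi_n<0$. Indeed, $G(u,u)<0$, and

$$
G(u,0)=\mathsf S_{12}w+\mathsf S_{22}u<0
$$

because $|w|\le Cu$ and $\mathsf S_{22}\to-\infty$.

For small $h>0$, the function $y-h[G(y,y')+G(y,y'')]$ is nondecreasing in all three arguments when $y\in[u,y_*]$ and $y',y''\in[0,y_*]$. Iterate $y\mapsto y-h\Phi(y)$ from the upper sequence. The iterates decrease, stay above the lower sequence, and are each nondecreasing in $n$. They converge to a solution $k$. Its limit as $n\to\infty$ is a positive zero of $G(y,y)$, so it equals $y_*$. The odd extension of $k$ also solves the equation at $n=0$.

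If $k_n=k_{n+1}$ for some $n\geq1$, subtracting the equations at these sites gives $k_{n-1}=k_{n+2}$, and hence $k_{n-1}=k_n$. Repeating this gives $k_0=k_1$, which is false. So $k$ is strictly increasing.

The mean value theorem and Eq. (20) give $y_*-k_n=o(y_*-k_{n-1})$. This proves the decay estimate.

**The gap.** Let $w_n=w(k_n,k_{n+1})\ne0$, and let $\xi$ be finitely supported with $\xi_0=0$. Denote the quadratic form of a matrix by square brackets. By Eq. (18),

$$
\langle\xi,\mathcal J\xi\rangle=\sum_{n\ge0}\max_{u\in\mathbb R}\Big\{\mathsf J(w_n,k_n)[u,\xi_n]+\mathsf J(w_n,-k_{n+1})[u,-\xi_{n+1}]\Big\}. \tag{21}
$$

The infinite entry at $k_0=0$ does not occur, since $\xi_0=0$.

Replacing $\mathsf J$ by $\mathsf S$ in Eq. (21) defines a symmetric tridiagonal matrix $\mathcal S$ with negative off-diagonal entries. Equation (11) gives $\mathcal J\ge\mathcal S+2\mu$. It also shows that for $\xi=k$ the maximizer in each $\mathsf S$ term is $w_n$, so that $(\mathcal Sk)_n=\Phi_n(k)=0$. Summation by parts now gives

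$$
\langle\xi,\mathcal S\xi\rangle=\sum_{n\ge1}|\mathcal S_{n,n+1}|\,k_nk_{n+1}\left(\frac{\xi_n}{k_n}-\frac{\xi_{n+1}}{k_{n+1}}\right)^2\ge0 .
$$

Thus $\mathcal J\ge2\mu$. It is bounded because $k_n\ge k_1>0$ for $n\ge1$. ∎

### 4.2 Analysis of the Poincaré section

Choose integers $n_j$, $j\in\mathbb Z$, called *centres*, with gaps $n_{j+1}-n_j\ge N$. Place alternating kinks at them by setting

$$
\bar y_n=(-1)^jk_{n-n_j},
$$

where $n_j$ is the centre nearest to $n$ (the left one in a tie).

Since $\partial_1G$ diverges at a centre, we rewrite the equation there. For $(y',y'')$ near $\pm(-k_1,k_1)$, the equation $G(y,y')+G(y,y'')=0$ has a unique small solution $y=\chi(y',y'')$. This solution is continuous and vanishes exactly when $y'=-y''$. Its gradient tends to zero on that line, because $\partial_2G$ is bounded while $\partial_1G\to-\infty$. Hence $\chi$ is $C^1$.

Let $\tilde\Phi_n=y_n-\chi(y_{n-1},y_{n+1})$ at the centres, and $\tilde\Phi_n=\Phi_n$ elsewhere. Near $\bar y$, the maps $\tilde\Phi$ and $\Phi$ have the same zeros.

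**Lemma 4.** *There are constants $\varrho,C_0>0$ such that, for all large $N$ and every choice of centres, Eq. (17) has exactly one solution with $\|y-\bar y\|_\infty\le\varrho$. It satisfies*

$$
\|y-\bar y\|_\infty\le Ce^{-N/2},\qquad \|D\tilde\Phi(y)^{-1}\|_{\ell^\infty\to\ell^\infty}\le C_0 . \tag{22}
$$

*Proof.* On a ball of fixed small radius about $\bar y$, the noncentral entries stay away from zero. Thus $D\tilde\Phi$ is bounded and uniformly continuous there, uniformly in $N$ and in the centres. Lemma 3 gives $\|\tilde\Phi(\bar y)\|_\infty\le Ce^{-N/2}$.

The central rows of $D\tilde\Phi(\bar y)$ are rows of the identity. It therefore suffices to invert the restriction $\mathcal X$ to the noncentral sites. By Eq. (20), the couplings midway between centres tend to zero as $N\to\infty$. So $\mathcal X$ is symmetric, tridiagonal, and within $o(1)$ of a direct sum of finite sections of $\mathcal J$. For large $N$, this gives $\mu\le\mathcal X\le C$ on $\ell^2$.

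Following Ref. [21], expand

$$
\mathcal X^{-1}=C^{-1}\sum_{j\ge0}(1-\mathcal X/C)^j .
$$

The $j$-th power has at most $2j+1$ nonzero entries in each row, each bounded by $(1-\mu/C)^j$. The inverse is therefore uniformly bounded on $\ell^\infty$.

For small $\varrho$ and large $N$, the map $y\mapsto y-D\tilde\Phi(\bar y)^{-1}\tilde\Phi(y)$ is now a contraction of the $\varrho$-ball into itself. This proves the lemma. ∎

Given a two-sided binary sequence, set $n_0=0$ and choose the gaps by replacing each symbol with a word:

$$
0\mapsto(N,\,N+1,\,N+2,\,N+3),\qquad 1\mapsto(N,\,N+1,\,N+3,\,N+2). \tag{23}
$$

These words are chosen to keep the orbits away from zero momentum. The momentum vanishes only if $y_n=0$ or $y_n=y_{n+1}$ for some $n$. Since $G$ is strictly monotone in its second argument, two consecutive entries determine a solution of Eq. (17). The first possibility would therefore force $y_{n+j}=-y_{n-j}$ for all $j$, and the second would force $y_{n+1+j}=y_{n-j}$.

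In either case the set of centres, which is $\{j:|y_j|<k_1/2\}$, would have a reflection symmetry. This is impossible, because in Eq. (23) the gap $N$ is always followed by $N+1$ and never preceded by it. Each binary sequence thus gives an orbit of the smooth flow.

Assign to the sequence the outer turning point with $n=0$. This map is injective, because the orbit determines the centres. It is continuous, because a pointwise limit of solutions is the unique solution that Lemma 4 assigns to the limiting sequence.

Each word contains four kinks and has even length $4N+6$. Shifting the binary sequence by one place therefore corresponds to exactly $4N+6$ returns to the section. This is the required conjugacy.

Let $\Lambda_N$ be the union of these orbits. It is compact, and its topological entropy is at least $\ln2/[(4N+6)t_1]$. This proves parts 1 and 2 of the Theorem, apart from hyperbolicity.

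### 4.3 LE on the horseshoes

Fix an orbit in $\Lambda_N$. Along it $\partial_2G\neq0$, so $(y_n,y_{n+1})$ are local coordinates on the section. Tangent orbits of the Poincaré map are exactly the solutions of $D\tilde\Phi(y)\xi=0$, with $\xi_n=\delta y_n$.

Call a bond $(n,n+1)$ *weak* if both its ends are at distance at least $N/\ln N$ from every centre. A fraction $1-O(1/\ln N)$ of the bonds are weak. On such a bond, Lemmas 3 and 4 give $|y_n-y_{n+1}|\le Ce^{-N/\ln N}$. By Eq. (19),

$$
|\partial_2G(y_n,y_{n+1})|\le\iota:=\frac{C\ln N}{N}.
$$

Cut $\mathbb Z$ at every weak bond. Number the resulting cells consecutively, and let $X_l$ be the maximum of $|\xi_n|$ on cell $l$.

Apply $D\tilde\Phi(y)$ to the sequence that equals $\xi$ on cell $l$ and is zero elsewhere. Only the two weak bonds at the ends of the cell contribute. Equation (22) therefore gives

$$
X_l\le q\max(X_{l-1},X_l,X_{l+1}),\qquad q=2C_0\iota .
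$$

For large $N$ we have $q<1$, and so

$$
X_l\le q\max(X_{l-1},X_{l+1}). \tag{24}
$$

If $X_l\ge X_{l-1}$ and $X_l>0$, Eq. (24) forces $X_{l+j}\ge q^{-j}X_l$ for every $j\ge1$. The corresponding statement holds backwards in time.

Pairs of adjacent one-site cells occur between any two consecutive centres. From one such pair to the next, the cone $|\xi_{n+1}|\ge|\xi_n|$ is mapped strictly into itself and expanded. The complementary cone has the same property backwards. By the cone criterion [22], $\Lambda_N$ is uniformly hyperbolic.

A vector in the forward cone gains a factor of at least $1/q$ per cell. There are $1-O(1/\ln N)$ cells per return, and each return takes time at most $t_1$. Consequently,

$$
\lambda_L\ge\frac{1-O(1/\ln N)}{t_1}\,\ln\frac{N}{C\ln N}.
$$

This is Eq. (5), and the proof of the Theorem is complete. ∎

### 4.4 LE for near-extremal black holes and massive particles

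A compact uniformly hyperbolic set of a smooth flow persists under $C^1$-small changes of the vector field, with nearly the same expansion rate [22]. Since $H$ is smooth near $\Lambda_N$, the Theorem has the following consequence.

**Corollary.** *In either case, fix $\lambda_0>0$. A horseshoe whose orbits all have $\lambda_L>\lambda_0$ survives every sufficiently small change of the black hole, the trap and the energy. It also survives the addition of a sufficiently small rest mass.*

The exponent of each continued periodic orbit depends continuously on the parameters. For these orbits, the extremal limit and the direct extremal calculation, which Ref. [4] compared numerically, therefore agree exactly.

**Remark on the role of the horizon:** The proof uses the massless dispersion relation, the confinement and the inequality $g_{\rm in}>g_{\rm out}$. It never uses $\kappa$, and Case B includes the Schwarzschild black hole. A violation of $\lambda_L\le\kappa$ in this model is therefore not by itself a signature of extremality. This is consistent with the flat-space control of Ref. [6] and with the chaos observed for relativistic anisotropic oscillators [23, 24].

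**Remark on typical orbits:** The Theorem concerns every orbit in $\Lambda_N$. It makes no claim that these orbits fill a positive volume, and it does not compute the exponent of the particular initial condition used in Ref. [4]. In Case A the horseshoes lie within $|\theta|\le10^{-6}$, so small exponents in simulations are compatible with our result. The unbounded quantity is the exponent; we do not claim that the entropy is unbounded.

## 5 Conclusion

We have proved that the trapped massless particle of Ref. [4] is chaotic at zero Hawking temperature, at the parameter values used there and for the whole extremal Kerr–Newman family. Its exponents are also unbounded on a single energy surface, even among uniformly hyperbolic orbits that avoid the singularity of the Hamiltonian. For stiff traps, the same holds at every value of the surface gravity.

No inequality $\lambda_L\le f(M,a,Q,K_r,K_\theta,r_c,E)$ with finite $f$ can therefore hold for all chaotic orbits of this model. In particular, the entropy and photon-sphere bounds for circular orbits [10–12] do not extend to it.

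These are classical statements, and they do not contradict the MSS theorem, which concerns thermal quantum correlators. A classical analogue for this system must average over orbits, restrict the class of orbits, or depend on a scale that smooths the dispersion relation. Whether a sharp averaged bound exists remains open.

## Appendix A: Proof of Lemma 1

### A.1 Coefficient estimates in Case A

Here $L=1$, $\omega=1/4$, $0\le a^2\le1$ and $4.7<\rho\le\rho_0<6.8$.

In the tube, for $|\mathcal E-1|\le\delta$, Eq. (6) gives $0\le W\le5\times10^{-8}$. Its first derivatives are

$$
W_p=\frac{p}{\rho m},\qquad W_\theta=2\omega\theta+\frac{a^2m\sin\theta\cos\theta}{\rho^3}. \tag{A1}
$$

Let $D=\mathcal E\partial_{\mathcal E}=P\partial_P+\frac12(r-r_c)\partial_r$. Direct differentiation shows that the first two $D$-derivatives of $\ln\rho_0$ and $\ln\rho$ are at most $0.1$ in absolute value, and that $|D\ln\tau|\le0.7$. With $u=1-p^2/m^2\in[0,1]$,

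$$
D\ln m=u(1+D\ln\rho_0),\qquad Du=2u(1-u)(1+D\ln\rho_0).
$$

Thus $|D\ln m|\le1.1$ and $|D^2\ln m|\le0.8$. For $i=\theta,p$, it follows that $|DW_i|\le1.4|W_i|$ and $|D^2W_i|\le4|W_i|$.

The function $W$ vanishes at $\theta=p=0$ and increases with $|\theta|$ and $|p|$. Integrating the last two bounds gives $|DW|\le1.4W$ and $|D^2W|\le4W$. The constraint therefore has a unique solution $\mathcal E$, within $5\times10^{-8}$ of $1$. Also $|\mathcal T/\tau_0-1|\le10^{-6}$, which proves the bound on the crossing time.

Differentiating Eq. (7) along the constraint gives

$$
\frac{\mathcal H_{ij}}{\mathcal T}=W_{ij}-\frac{W_{i\mathcal E}W_j+W_iW_{j\mathcal E}}{1+W_{\mathcal E}}+\frac{W_iW_j}{1+W_{\mathcal E}}\left(\frac{W_{\mathcal{EE}}}{1+W_{\mathcal E}}-\frac{\tau_{\mathcal E}}{\tau}\right).
$$

Hence

$$
|\mathcal H_{ij}/\mathcal T-W_{ij}|\le4|W_iW_j| . \tag{A2}
$$

By Eq. (A1), both $W_\theta/\theta$ and $W_{\theta\theta}$ equal $\Omega$ to relative accuracy $10^{-6}$. In addition, $|W_\theta|\le0.55\delta$, $|W_p|\le1/4.7$ and $|W_{\theta p}|\le\delta/100$. Since $\Omega\ge1/2$ and $b<1.96$ (see below), we get $|\gamma|<2\delta$ and the stated bounds on $\beta$ and $\tilde\beta$.

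Next, $W_{pp}=(1-p^2/m^2)/(\rho m)$, so Eq. (A2) gives

$$
|\tilde\alpha-\alpha(1-p^2/m^2)|\le\alpha|p| . \tag{A3}
$$

Write $\simeq$ when a ratio lies in $[1-\epsilon,1+\epsilon]$. Evaluating $\rho_0$ at $r_c+L\sigma$, we have

$$
\alpha\,ds\simeq\frac{g\,d\sigma}{(x^2+p^2/\rho_0^2)^{1/2}},\qquad \alpha\left(1-\frac{p^2}{m^2}\right)ds\simeq\frac{g\,x^2\,d\sigma}{(x^2+p^2/\rho_0^2)^{3/2}} . \tag{A4}
$$

We may take $\bar\alpha\,ds=(1+2\epsilon)\,g\,d\sigma/x$.

Along a crossing, $|dp/d\sigma|\le1.3\delta$. Thus $|p-v|\le1.3\delta x$ for $\sigma\le0$, and $|p-y|\le1.3\delta x$ for $\sigma\ge0$. Equation (A4) therefore remains valid when $p$ on its right sides is replaced by the nearer end momentum.

### A.2 Integral estimates in Case A

We have

$$
\int_{-1}^1\tau_0\,d\sigma=2+2\ln\frac{43}{23}+(1+a^2)\left(\frac1{2.3}-\frac1{4.3}\right)<3.656,
$$

so $t_1<7.32$. Since $\tau_0\Omega=\tau_0/2+a^2x/(r^2+a^2)$, we also obtain

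$$
1.726+0.101a^2\le b\le1.727+0.224a^2,\qquad \frac{ds}{d\sigma}\le0.71 .
$$

It follows that $g_{\rm out}>0.059$, and that

$$
g\le\frac{1.951}{r^2+1}\ \text{ throughout},\qquad g\ge\frac{1.827}{r^2+1}\ \text{ for }r\le4 .
$$

**Part (a).** Using $\sqrt{s(1-s)}\le0.71\sqrt x$,

$$
\int\bar\alpha\sqrt{s(1-s)}\le(1+2\epsilon)(0.71)(1.951)\int_{-1}^1\frac{d\sigma}{(4.3+\sigma)^2\sqrt{1-\sigma^2}}<0.26 .
$$

The last integral equals $4.3\pi/(4.3^2-1)^{3/2}<0.185$.

**Part (b).** Since $x\ge1-|\sigma|$ and $g\le0.165$,

$$
\int\alpha|p|\le4(1+\epsilon)(0.165)\,p_1\operatorname{arsinh}(3.4/p_1)<1.2\times10^{-6}.
$$

This is smaller than both $b\delta-3p_1$ and $\epsilon$. Equation (A3) gives the second inequality in (b).

**Part (c).** We use $|d\sigma|\ge|dx|/2$ and

$$
\int_0^X\frac{x^2\,dx}{(x^2+u^2)^{3/2}}\ge\ln\frac{2X}{u}-1 . \tag{A5}
$$

The weight $g(1-s)^2$ is at least $0.1506$ for $\sigma\in[-1,-0.99]$, and at least $0.1255$ for $\sigma\in[-0.99,-0.9]$. Taking $u=p_1/4.7$ gives

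$$
I_1\ge0.0753\left[\ln(1.87\times10^6)-1\right]+0.0627\ln\frac{0.19}{0.0199}-10^{-4}>1.153 .
$$

The term $10^{-4}$ covers the errors in Eqs. (A3) and (A4), and the effect of $u$ on the second interval. Applying Eq. (A5) with $u=|v|/4.7$ at the inner end, and with $u=|y|/4.7$ at the outer end, gives the logarithmic lower bounds.

For $|y|=p_2=10^{-8}$, split $\int\alpha s^2$ at $\sigma=0$ and $\sigma=0.9$. Up to the factor $1+\epsilon$, the three pieces are bounded by

$$
0.165\,(0.71)^2\int_{-1}^0\frac{1+\sigma}{1-\sigma}\,d\sigma<0.033,\qquad \frac{1.951}{19.49}\operatorname{artanh}0.9<0.148,
$$

$$
\frac{1.951}{28.04\times1.9}\operatorname{arsinh}\frac{0.19\times6.8}{10^{-8}}<0.710 .
$$

The third uses $x\ge1.9(1-\sigma)$. The total is below $0.90$, whereas $1-1.2\nu^2>0.91$.

**Part (d).** Put $u=|v|/\rho_0(3.3)$, and consider the inner layer $x\le u$. Its length in $s$ is less than $p_1$. On it, $p$, $g$ and $\rho_0$ are constant to relative accuracy $\delta$. Its contribution is therefore at least

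$$
(1-10\epsilon)\,\frac{g_{\rm in}}2\int_0^u\frac{u^2\,dx}{(x^2+u^2)^{3/2}}=(1-10\epsilon)\frac{g_{\rm in}}{2\sqrt2}>\frac{g_{\rm out}}3 .
$$

The same calculation applies at the outer end, with $g_{\rm out}$ in place of $g_{\rm in}$.

### A.3 Case B

Let $K_r\to\infty$ with the other parameters fixed, so that $L\to0$ and $\omega$ is constant. Equation (8) gives

$$
b\asymp L,\qquad g\asymp L^2,\qquad c\asymp L,\qquad \frac{ds}{d\sigma}\le\frac34+o(1).
$$

The numbers $p_1$, $\delta$ and $\epsilon$ are smaller than every power of $L$.

The logarithmic derivatives used in A.1 remain bounded. Hence Eqs. (A2) and (A3) hold with constants independent of $L$. The coefficient $\gamma$ and all relative errors are $O(\delta)=o(\epsilon)$, so Eq. (A4) and the crossing-time bound also hold.

Part (a) follows from $\int\bar\alpha\sqrt{s(1-s)}\le(1+2\epsilon)\pi g_{\rm in}<\nu$. Part (b) follows from

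$$
\int\alpha|p|=O\big(g_{\rm in}\,p_1\ln(1/p_1)\big)=O(p_1).
$$

Part (d) and the logarithmic lower bounds follow as in A.2.

Finally, $g(1-s)^2=g_{\rm in}[1+O(1+\sigma)]$ and $gs^2=g_{\rm out}[1+O(1-\sigma)]$, and each weight vanishes quadratically at the opposite end. Equation (A4) and the definitions of $p_1$ and $c$ give

$$
I_1\ge\frac{g_{\rm in}}2\ln\frac1{p_1}-O(L^2)=1+2c-O(L^2).
$$

For $|y|=p_2$, they give

$$
\int\alpha s^2\le\frac{g_{\rm out}}2\ln\frac1{p_2}+O(L^2)=1-2c+O\!\left(L^2\ln\frac1L\right).
$$

Since $c\asymp L$ and $\nu^2=O(L^4)$, both remaining inequalities in part (c) hold for small $L$. ∎
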